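# Lie's Second Theorem for Semigroups

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove Lie's second theorem for infinitesimally generated subsemigroups of arbitrary Lie groups. Suppose that a family of forward complete vector fields generates a finite dimensional Lie algebra. We show that a composite of their semiflows depends only on the ordinary homotopy class of the corresponding path in the semigroup. It follows that every forward complete infinitesimal action of a simply connected Lie semigroup integrates. We deduce that every local homomorphism from a simply connected semigroup generated by one-parameter semigroups into a left or right cancellative monoid extends globally. Some hypothesis on the target is needed: the extension property fails for a contractible subsemigroup of the four dimensional Engel group and a compact target.

## 1 Introduction

For a simply connected Lie group $G$ with Lie algebra $\mathfrak g$, the passage from local to global data takes two classical forms. Palais' theorem [12] says that an action of $\mathfrak g$ by complete vector fields integrates to an action of $G$. The monodromy principle says that a homomorphism defined near the identity of $G$ extends to all of $G$.

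In the Lie theory of semigroups [4, 5] time runs in one direction only. One fixes a set $\Sigma$ that generates $\mathfrak g$, for instance a Lie wedge, and studies the semigroup
$$S=\langle \exp(tX): X\in\Sigma,\ t\ge 0\rangle$$
and its closure $\overline S$. The closed semigroups obtained in this way are the (generating) *Lie semigroups*. The problem of Lie's second theorem for semigroups is to decide whether the two classical statements survive when $S$ is simply connected.

The difficulty is that a semiflow can only be followed along *monotone* paths, which move forwards in the directions of $\Sigma$. The classical proofs transport data across a homotopy, and a homotopy in $S$ between monotone paths need not consist of monotone paths.

In this paper we answer both parts of the problem, with no assumption on $G$ or on the generating set $\Sigma$.

- Two monotone paths with the same endpoint induce the same map in every forward complete action if and only if they are homotopic in $S$ (Theorem 6.1). So if $S$ is simply connected, every such action integrates to an action of $\overline S$ (Corollary 6.2).
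- If $S$ is simply connected, every local homomorphism into a right or left cancellative monoid extends to $S$ (Theorem 6.6).
- Without cancellation this is false, even when $S$ is contractible, the target is compact and the local homomorphism is continuous (Theorem 5.2).

The proof avoids monotone homotopies. In Section 3 we find an interior point $g$ of $S$ such that $\overline S$ lies in an open cell $NP$. Here $N$ is the subgroup contracted by conjugation with $g$ and $P$ is a complementary subgroup. In Section 4 we invert the action of $g$ by a direct limit, and show that the Lie algebra of $P$ then acts by complete vector fields. Any compact part of $N$ acts on the image of a high power of $g$. In Section 6 these two facts give a formula for the action of a monotone path that involves only its homotopy class in $NP$.

**Relationship to Earlier Work**

Lawson studied the extension of local homomorphisms by means of homotopies of monotone paths in [8], and in his contribution [9] to a collection of open problems. Colonius, Kizil and San Martin [3] developed monotone homotopy for control systems and compared it with ordinary homotopy. Kizil and Lawson [6] gave sufficient conditions for local homomorphisms of a Lie semigroup to extend. The fundamental group of a Lie semigroup and its role for homomorphisms into groups are treated in [10] and [5]. To our knowledge none of the three results above was known.

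Section 3.1 is a version of the theory of the parabolic type of a semigroup, due to San Martin and Tonelli [14]. We include a proof of the statement that we need. Proposition 4.4 extends to all Lie groups the description of the homotopy type that San Martin and Santana [13] obtained in the semisimple case. The local fractions in Section 6.2 follow an idea used for cancellative semigroups on manifolds in [2] and in Chapter VII of [4].

## 2 Preliminaries

In Section 2.1 we fix notation for monotone paths. In Section 2.2 we recall how maps into $G$ lift along an infinitesimal action. Throughout, $G$ is a connected Lie group with identity $e$, and $\Sigma$ is a subset that generates $\mathfrak g$ as a Lie algebra. Manifolds are smooth and Hausdorff, have no boundary, and have second countable components.

### 2.1 Words

**Definition 2.1.** A *word* is a finite sequence $\alpha=(X_1,t_1)\cdots(X_m,t_m)$ with $X_i\in\Sigma$ and $t_i>0$. Its *endpoint* is
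$$[\alpha]=\exp(t_1X_1)\cdots\exp(t_mX_m).$$
Its *path* $c_\alpha$ starts at $e$ and follows the left invariant fields $X_1,\dots,X_m$ for the times $t_1,\dots,t_m$. The word is *regular* if $[\alpha]$, as a function of the times, has rank $\dim G$ at $(t_1,\dots,t_m)$.

We write $S$ for the monoid of all endpoints and $S^\circ$ for the set of endpoints of regular words. Homotopies between paths of words always fix the endpoints.

We use Krener's theorem in the following form: a finite subset of $\Sigma$ that generates $\mathfrak g$ admits regular words of arbitrarily small total time. See Theorem 8.1 of [1] and its proof.

The set $S^\circ$ is open and is an ideal of $S$. It is also an ideal of $\overline S$. Indeed, for $s\in\overline S$ and $\sigma\in S^\circ$ we have $s\sigma=s'(s'^{-1}s\sigma)$, and the second factor lies in $S^\circ$ when $s'\in S$ is close to $s$. The other side is symmetric. In particular $\overline S$ is path connected, because $sc_\alpha$ joins $s$ to a point of $S$ when $\alpha$ is regular.

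### 2.2 Infinitesimal Actions

**Definition 2.2.** An *infinitesimal action* on a manifold $M$ is a Lie algebra homomorphism $X\mapsto X_M$ from $\mathfrak g$ to the vector fields on $M$. It is *forward complete* if, for each $X\in\Sigma$, the flow of $X_M$ exists for all positive times.

We write maps on the right. The time one flow of $X_M$ from $x$, when it exists, is $x\exp X$. In a forward complete action each word $\alpha$ gives an injective local diffeomorphism
$$x\mapsto x\alpha=x\exp(t_1X_1)\cdots\exp(t_mX_m).$$

**Definition 2.3.** Let $c:D\to G$ be smooth. A smooth map $y:D\to M$ is a *lift* of $c$ if $dy=(c^{-1}dc)_M(y)$. We use the same term for piecewise smooth paths.

**Lemma 2.4.** *Let $y$ be a lift of $c$.*

1. *If $D$ is connected, then $y$ is determined by its value at one point.*
2. *If $X:D\to\mathfrak g$ is smooth and $y\exp X$ exists everywhere on $D$, then $y\exp X$ is a lift of $c\exp X$.*

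*Proof.* The first part is uniqueness for ordinary differential equations. For the second, the fields $(X,X_M)$ span an involutive distribution on $G\times M$. The map $y$ is a lift exactly when $(c,y)$ locally takes values in a single leaf. The flows of these fields preserve each leaf. $\square$

In particular $y\alpha$ is a lift of $c[\alpha]$. So the map $x\mapsto x\alpha$ carries $X_M$ to $(\mathrm{Ad}([\alpha]^{-1})X)_M$.

We use Palais' theorem [12] in the following form. If all elements of a subalgebra $\mathfrak q$ act by complete fields, then their flows extend to a smooth right action of the simply connected group $Q$ of $\mathfrak q$. By Lemma 2.4, $yq$ is then a lift of $cq$ for every smooth $q:D\to Q$.

## 3 The Open Cell of a Semigroup

In this section we place $\overline S$ inside an open double coset. We treat semisimple groups in Section 3.1 and add the radical in Section 3.2.

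### 3.1 The Semisimple Case

Let $G'$ be a connected semisimple group with trivial centre. We use the following structure theory, for which see Chapters VI and VII of [7].

Let $A=\exp\mathfrak a$ be a maximal connected split abelian subgroup. Its centraliser is $K_0A$ with $K_0$ compact. For $H\in\mathfrak a$, let $Z_H$ be the centraliser of $H$, and let $N_H^\pm$ be the nilpotent groups defined by the positive and negative eigenvalues of $\mathrm{ad}\,H$. Put $P_H=Z_HN_H^+$. Multiplication embeds $N_H^-\times P_H$ as an open subset of $G'$. If $H$ is regular, the Bruhat decomposition writes every element of $G'$ as $uzv$ with $u\in N_H^-$, $v\in N_H^+$ and $z$ in the normaliser of $A$.

**Lemma 3.1.** *Let $\Gamma$ be a nonempty open subsemigroup of $G'$. For a suitable choice of $A$ there is an $H_0\in\mathfrak a$ such that $\Gamma$ meets $K_0\exp H_0$ and $\Gamma\subset N_{H_0}^-P_{H_0}$.*

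*Proof.* The open set $\Gamma$ contains a regular element. A power of it lies in the identity component $T_1A_1$ of a Cartan subgroup, where $T_1$ is a compact torus and $A_1$ is split. Perturb the $T_1$ component to have finite order and take a further power. This shows that $\Gamma$ meets $A_1$. Choose $A\supset A_1$.

The set
$$\Lambda=\{H\in\mathfrak a:\Gamma\cap K_0\exp H\neq\emptyset\}$$
is a nonempty open additive semigroup. Hence $C=\mathbb R_{>0}\Lambda$ is an open convex cone. Let $W_\Gamma$ be the set of Weyl group elements that have a representative in $\Gamma$. It is a nonempty subsemigroup of a finite group, so it is a subgroup.

Let $z\in\Gamma$ represent an element $w$ of order $r$, and let $b\in\Gamma\cap K_0\exp H$. Then
$$zb^kz^{r-1}\in\Gamma\cap K_0\exp(k\,wH+H')$$
where $H'$ does not depend on $k$. Thus $wH\in\overline C$. So $W_\Gamma$ preserves $\overline C$ and its interior $C$. Averaging and rescaling gives an $H_0\in\Lambda$ fixed by $W_\Gamma$.

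Choose a regular $H_1\in\Lambda$ whose closed chamber contains $H_0$, and choose $b\in\Gamma\cap K_0\exp H_1$. Let $s=uzv\in\Gamma$ be a Bruhat decomposition with respect to $H_1$. As $k\to\infty$, both $b^ku^{-1}b^{-k}$ and $b^{-k}v^{-1}b^k$ tend to the identity. Since $\Gamma$ is open, for large $k$ it contains
$$b^ku^{-1}=(b^ku^{-1}b^{-k}\,b)\,b^{k-1}\qquad\text{and}\qquad v^{-1}b^k=b^{k-1}(b\,b^{-k}v^{-1}b^k).$$
Therefore $b^kzb^k\in\Gamma$. So $z$ represents an element of $W_\Gamma$, and hence $z\in Z_{H_0}$. Finally $N_{H_1}^-\subset N_{H_0}^-Z_{H_0}$ and $N_{H_1}^+\subset P_{H_0}$, which gives $s\in N_{H_0}^-P_{H_0}$. $\square$

### 3.2 The General Case

Let $R$ be the radical of $G$. Let $\rho:G\to G'$ be the projection onto the adjoint group of $G/R$. We apply Lemma 3.1 to $\Gamma=\rho(S^\circ)$.

**Notation 3.2.** Fix a regular word $\gamma$ whose endpoint $g$ satisfies $\rho(g)\in K_0\exp H_0$. Decompose
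$$\mathfrak g=\mathfrak n\oplus\mathfrak p$$
according to whether the eigenvalues of $\mathrm{Ad}(g)$ have modulus less than $1$ or at least $1$. Eigenvalues multiply under brackets, so both summands are subalgebras and $\mathrm{ad}\,X$ is nilpotent for $X\in\mathfrak n$. Let $N=\exp\mathfrak n$ and $P$ be the corresponding connected subgroups. The *open cell* is the open double coset $\Omega=NP$.

**Proposition 3.3.** *The open cell contains $\overline S$.*

*Proof.* If $s\in\overline S$ then $gsg\in S^\circ$. The set $N_{H_0}^-P_{H_0}$ is invariant under multiplication by $Z_{H_0}$ on both sides, so it contains $\rho(s)$. Since $\overline S$ is connected, $\rho(\overline S)$ lies in the identity component of this set, which is $\rho(N)\rho(P)$.

The preimage of $\rho(N)\rho(P)$ in $G/R$ is a union of central translates of the image of $NP$. These translates are open double cosets, so any two are equal or disjoint. Connectedness now gives $\overline S\subset NRP$.

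It remains to remove $R$. Let $\mathfrak r_i$ be the derived series of its Lie algebra, and let $R_i$ be the corresponding connected normal subgroups of $G$. Each $\mathfrak r_i$ is $\mathrm{Ad}(g)$-invariant and $\mathfrak r_i/\mathfrak r_{i+1}$ is abelian. Hence
$$R_i=\exp(\mathfrak r_i\cap\mathfrak n)\,R_{i+1}\,\exp(\mathfrak r_i\cap\mathfrak p).$$
So $NR_iP=NR_{i+1}P$ for all $i$, and $NRP=NP$. $\square$

**Lemma 3.4.** *The subgroup $P$ is closed and contains $g$. The map $(X,p)\mapsto\exp(X)p$ is a diffeomorphism $\mathfrak n\times P\to\Omega$.*

*Proof.* By Proposition 3.3 we can write $g=np$ with $n\in N$ and $p\in P$. Then $n$ normalises $\mathfrak p$. Let $\mathfrak q$ be the normaliser of $\mathfrak p$ in $\mathfrak g$. On $\mathfrak q/\mathfrak p$ the element $p$ acts trivially and $n$ acts unipotently. But all eigenvalues of $g$ on this space have modulus less than $1$. Hence $\mathfrak q=\mathfrak p$, and $P$ is the identity component of the normaliser of $\mathfrak p$. So $P$ is closed.

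If $X\in\mathfrak n$ and $\exp X$ normalises $\mathfrak p$, then $\mathrm{ad}\,X=\log\mathrm{Ad}(\exp X)$ preserves $\mathfrak p$, and so $X=0$. This shows that $n=e$. Regard $\mathfrak n$ as the simply connected nilpotent group covering $N$. The same observation shows that the transitive action of $\mathfrak n\times P$ on $\Omega$ has trivial stabiliser. $\square$

**Lemma 3.5.** *Put $\theta=\mathrm{Ad}(g^{-1})$. There are $\theta$-invariant ideals $0=\mathfrak p_0\subset\dots\subset\mathfrak p_m=\mathfrak p$ of $\mathfrak p$ such that the powers $\theta^j$ with $j\ge0$ are bounded on each $\mathfrak p_i/\mathfrak p_{i-1}$.*

*Proof.* Let $(\mathfrak g_i)$ be a composition series of the adjoint representation of $G$, and put $\mathfrak p_i=\mathfrak p\cap\mathfrak g_i$. The eigenvalues of $\theta$ on $\mathfrak p$ have modulus at most $1$. So it suffices to show that $g$ acts semisimply on each $V=\mathfrak g_i/\mathfrak g_{i-1}$.

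Write $g=rl$ with $r\in R$ and $l$ in a Levi subgroup. Since $V$ is irreducible, the image of $\mathfrak g$ in $\mathfrak{gl}(V)$ is reductive, and $r$ acts centrally. By Schur's lemma $r$ acts semisimply. The image of $l$ in the adjoint group of the Levi subgroup is $\rho(g)$, which is semisimple. Hence $l$ acts semisimply on $V$. The two operators commute, so their product is semisimple. $\square$

## 4 The Completion of an Action

In this section we fix a forward complete action on $M$. In Section 4.1 we enlarge $M$ so that $\gamma$ acts invertibly. In Section 4.2 we prove that $\mathfrak p$ is complete on the enlarged manifold. In Section 4.3 we use this to compare the homotopy types of $S$ and $\Omega$.

### 4.1 Inverting a Regular Word

Write $a$ for the open embedding $x\mapsto x\gamma$. Let $M_\infty$ be the direct limit of
$$M\xrightarrow{a}M\xrightarrow{a}M\xrightarrow{a}\cdots$$
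and identify $M$ with the first term. Then $a$ extends to a diffeomorphism of $M_\infty$, and $M_\infty$ is the increasing union of the open sets $Ma^{-j}$. Any two points lie in one of these sets, so $M_\infty$ is Hausdorff.

On $M$ the map $a$ carries $X_M$ to $(\theta X)_M$. So the pullbacks of $(\theta^jX)_M$ along $a^j:Ma^{-j}\to M$ are compatible. They extend the infinitesimal action to $M_\infty$, and
$$(x\exp X)\,a=(xa)\exp(\theta X)\tag{1}$$
whenever either side exists.

**Lemma 4.1.** *There is a ball $B$ about $0$ in $\mathfrak g$ such that, for all $x\in Ma$ and $X\in B$, the point $x\exp X$ exists and lies in $M$.*

*Proof.* Since $\gamma$ is regular, we can vary its times smoothly to obtain words $\gamma_X$, for $X$ in a ball $B$, with $\gamma_0=\gamma$ and $[\gamma_X]=g\exp X$. Let $x_0\in M$. By Lemma 2.4 the curve $t\mapsto x_0\gamma_{tX}$ is a lift of $t\mapsto g\exp(tX)$. So it is the integral curve of $X_M$ through $x_0a$. $\square$

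**Corollary 4.2.** *For each compact $K\subset\mathfrak n$ there is a $k\geq 1$ such that $x\exp X$ exists for all $x\in Ma^k$ and $X\in K$.*

*Proof.* By (1) and Lemma 4.1 this holds as soon as $\theta^{1-k}K\subset B$. The powers of $\theta^{-1}$ tend to zero on $\mathfrak n$. $\square$

### 4.2 Completeness

**Proposition 4.3.** *Every element of $\mathfrak p$ acts on $M_\infty$ by a complete vector field. Hence the universal cover $\widetilde P$ of $P$ acts on $M_\infty$.*

*Proof.* We use induction along the chain of Lemma 3.5. Suppose that the elements of $\mathfrak p_{i-1}$ are complete. The corresponding connected subgroup $Q$ of $\widetilde P$ is normal, hence closed and simply connected. It acts on $M_\infty$ by Palais' theorem.

For $k\in\mathbb Z$ put $O_k=(Ma^k)Q$. These sets increase as $k$ decreases, and they cover $M_\infty$. Since $\theta$ preserves $\mathfrak p_{i-1}$, equation (1) gives $O_ka=O_{k+1}$.

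Let $X\in\mathfrak p_i$. For $j\ge0$ we can write $\theta^jX=Y_j+Z_j$, where $Z_j\in\mathfrak p_{i-1}$ and the $Y_j\in\mathfrak p_i$ are bounded. Choose $\varepsilon>0$ such that $\varepsilon Y_j\in B$ for all $j$.

Let $x\in Ma$ and $q\in Q$. Because $Q$ is normal, the curve
$$q(t)=\exp(-tY_j)\,q\,\exp(t\theta^jX)$$
lies in $Q$. By Lemma 4.1 the point $x\exp(tY_j)\,q(t)$ exists and lies in $O_0$ for $|t|\le\varepsilon$. As a function of $t$ it is a lift of $q\exp(t\theta^jX)$. So it is the integral curve of $\theta^jX$ through $xq$.

Thus for $|t|\le\varepsilon$ the flow of $\theta^jX$ exists on $O_1$ and maps it into $O_0$. By (1), for the same times, the flow of $X$ exists on $O_{1-j}$ and maps it into $O_{-j}$. The time $\varepsilon$ does not depend on $j$, so $X$ is complete. $\square$

### 4.3 The Homotopy Type of a Semigroup

**Proposition 4.4.** *The inclusions of $S$ and $\overline S$ into $\Omega$ are weak homotopy equivalences. In particular both semigroups have the weak homotopy type of the Lie group $P$.*

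*Proof.* Take $M=S^\circ$ with the left invariant fields. Then $M_\infty=\bigcup_jS^\circ g^{-j}\subset G$, and Proposition 4.3 gives $M_\infty P\subset M_\infty$.

Let $K\subset\Omega$ be compact. By Lemma 3.4 and Corollary 4.2 we have $g^kK\subset M_\infty$ for some $k$. By compactness it follows that
$$g^kKg^k\subset S^\circ\qquad\text{for all large }k.\tag{2}$$

Consider the map $\tau(x)=gxg$. As a self-map of $S$ it is homotopic to the identity, by means of the path $c_\gamma$. In the coordinates of Lemma 3.4 it is $(X,p)\mapsto(\mathrm{Ad}(g)X,gpg)$. So it is also homotopic to the identity as a self-map of $\Omega$.

By (2), every sphere in $\Omega$ is homotopic to a sphere in $S$. Also by (2), a sphere in $S$ that bounds a disc in $\Omega$ bounds one in $S$. Base points cause no difficulty, because $S$ is a path connected topological monoid and $\Omega\simeq P$. The same proof applies to $\overline S$. $\square$

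## 5 A Local Homomorphism That Does Not Extend

Before proving the extension theorem we show that it cannot hold for all targets. In Section 5.1 we find a point that is reached by exactly two monotone paths. In Section 5.2 we build a compact monoid that distinguishes them.

A *local homomorphism* from $S$ to a monoid $T$ is a map $f:S\cap U\to T$, where $U$ is an open neighbourhood of $e$. It must satisfy $f(e)=1$ and $f(ss')=f(s)f(s')$ whenever $s$, $s'$ and $ss'$ lie in $S\cap U$. It *extends* if some homomorphism $S\to T$ agrees with $f$ near $e$. We use the same terms for $\overline S$.

### 5.1 Two Isolated Paths

In this section $G$ is the Engel group $\mathbb R^4$ with the product
$$(t,x,z,v)(t',x',z',v')=(t+t',\ x+x',\ z+z'+xt',\ v+v'+2xz'+x^2t').$$
We take $\Sigma=\{X_+,X_-\}$, where $X_\pm=(1,\pm1,0,0)$. This set generates $\mathfrak g$. The dilations $(t,x,z,v)\mapsto(rt,rx,r^2z,r^3v)$ with $0\le r\le1$ show that $S$ and $\overline S$ are contractible.

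Let $\mathcal P$ be the monoid, under concatenation, of $1$-Lipschitz functions $\xi:[0,t]\to\mathbb R$ with $t\ge0$ and $\xi(0)=0$. We extend each function by its final value, and topologise $\mathcal P$ by convergence of $t$ and uniform convergence of $\xi$. The map
$$E(\xi)=\Big(t,\ \xi(t),\ \int_0^t\xi,\ \int_0^t\xi^2\Big)$$
is a continuous homomorphism $\mathcal P\to G$. It is proper by the Arzelà–Ascoli theorem. Words correspond to the piecewise linear functions with slopes $\pm1$, and these are dense. Hence $E(\mathcal P)=\overline S$.

Let $\zeta:[0,4]\to\mathbb R$ have slopes $1,-1,-1,1$ on the four unit intervals. Then
$$E(\zeta)=E(-\zeta)=g_*:=(4,0,0,\tfrac43).$$
This relation has the form $xyyx=yxxy$, familiar from the laws of nilpotent semigroups [11].

**Lemma 5.1.** *The fibre $E^{-1}(g_*)$ is $\{\zeta,-\zeta\}$.*

*Proof.* Let $h\ge0$ be a compactly supported $1$-Lipschitz function on $\mathbb R$, and let $\mu$ be the measure of $\{h>0\}$. Then $\int h\le\mu^2/4$. If $\mu>0$, equality holds only for a single tent with slopes $\pm1$.

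Apply this to $(h-y)_+$ and put $J(y)=\int(h-y)_+$. We obtain $J\le(J')^2/4$ almost everywhere, so $\sqrt{J(y)}\le(\sqrt{J(0)}-y)_+$. Therefore
$$\int h^2=2\int_0^\infty J(y)\,dy\le\tfrac23\Big(\int h\Big)^{3/2}.$$

Now let $E(\xi)=g_*$. The positive and negative parts of $\xi$ have the same integral $I$. One of them is nonzero on a set of measure at most $2$, so $I\le1$. On the other hand $\frac43=\int\xi^2\le\frac43I^{3/2}$. Hence $I=1$. So each part is nonzero on a set of measure exactly $2$ and is a single tent. $\square$

The monotone paths for the cone spanned by $X_\pm$ are, up to parametrisation, the elements of $\mathcal P$. So $\zeta$ and $-\zeta$ are homotopic in $S$ but not through monotone paths. Dilating gives such pairs in every neighbourhood of $e$.

### 5.2 The Compact Target

**Theorem 5.2.** *There are a compact Hausdorff topological monoid $T$ and a continuous local homomorphism $f:\overline S\cap\{t<1\}\to T$ such that no homomorphism $S\to T$ agrees with $f$ near $e$.*

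*Proof.* By Lemma 5.1 and properness, $g_*$ has a neighbourhood $O\subset\{t>3\}$ such that $\xi(1)\xi(3)<0$ whenever $E(\xi)\in O$. Choose a continuous function $\psi$ with compact support in $O$ and $\psi(g_*)=1$. Put
$$\phi(\xi)=\psi(E(\xi))\operatorname{sign}\xi(1)$$
when $E(\xi)\in O$, and $\phi(\xi)=0$ otherwise.

The one-point compactification $\mathcal P^+$ is a compact topological monoid in which $\infty$ is a zero. The function $\phi$ extends continuously to it by $\phi(\infty)=0$. Write $\xi\equiv\xi'$ if $\phi(\eta\xi\eta')=\phi(\eta\xi'\eta')$ for all $\eta,\eta'\in\mathcal P^+$. This is a closed congruence, so $T=\mathcal P^+/{\equiv}$ is a compact Hausdorff topological monoid.

Suppose that $E(\xi)=E(\xi')$ and that the common duration is at most $1$. For $\eta,\eta'\in\mathcal P$, the functions $\eta\xi\eta'$ and $\eta\xi'\eta'$ have the same image under $E$, and they agree outside an interval of length at most $1$. If that image lies in $O$, they agree at $1$ or at $3$, and so they have the same sign at $1$. Hence $\xi\equiv\xi'$.

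We can therefore define $f(E(\xi))$ to be the class of $\xi$. This is a local homomorphism, and it is continuous because $E$ is proper. A homomorphism that agrees with $f$ near $e$ sends the endpoint of every word to the class of the corresponding function. It would send $g_*$ to the classes of both $\zeta$ and $-\zeta$. These differ because $\phi(\pm\zeta)=\pm1$. $\square$

## 6 Integration of Actions and Homomorphisms

We return to arbitrary $G$ and $\Sigma$. In Section 6.1 we prove the theorem for actions. In Section 6.2 we turn a local homomorphism into an action and deduce the extension theorem.

### 6.1 Forward Complete Actions

**Theorem 6.1.** *Let $\alpha$ and $\beta$ be words with the same endpoint. The following are equivalent.*

1. *The paths $c_\alpha$ and $c_\beta$ are homotopic in $S$.*
2. *They are homotopic in $\Omega$.*
3. *In every forward complete action on a manifold $M$, we have $x\alpha=x\beta$ for all $x\in M$.*

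*Proof.* Conditions 1 and 2 are equivalent by Proposition 4.4.

*Condition 2 implies condition 3.* By Proposition 3.3 and Lemma 3.4 we can write
$$c_\alpha(t)=\exp(X_\alpha(t))\,p_\alpha(t)$$
with piecewise smooth paths $X_\alpha$ in $\mathfrak n$ and $p_\alpha$ in $P$. Let $\tilde p_\alpha$ be the path in $\widetilde P$ that covers $p_\alpha$ and starts at the identity. Do the same for $\beta$. By condition 2 the paths $(X_\alpha,\tilde p_\alpha)$ and $(X_\beta,\tilde p_\beta)$ have a common endpoint $(X,\tilde p)$.

Apply Corollary 4.2 to the union of the images of $X_\alpha$ and $X_\beta$, and let $x\in Ma^k$. By Proposition 4.3 the curve
$$t\mapsto x\exp(X_\alpha(t))\,\tilde p_\alpha(t)$$
is defined in $M_\infty$. It starts at $x$ and is a lift of $c_\alpha$. By Lemma 2.4 it is the trajectory of $x$ along $\alpha$. The same holds for $\beta$, so
$$x\alpha=x\exp(X)\,\tilde p=x\beta.$$

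Now let $x\in M$ be arbitrary. Its trajectory $y(t)$ along the word $\gamma^k$ is a lift of $c_{\gamma^k}$ and ends in $Ma^k$. The curves $y(t)\alpha$ and $y(t)\beta$ are both lifts of $c_{\gamma^k}(t)[\alpha]$. We have just shown that they have the same final point. By Lemma 2.4 they have the same initial point.

*Condition 3 implies condition 2.* Let $M$ be the preimage of $S^\circ$ in the universal cover of $\Omega$. The left invariant fields give an action on $M$, which is forward complete because $S^\circ S\subset S^\circ$. Apply condition 3 at a point above $g$. It shows that $gc_\alpha$ and $gc_\beta$ are homotopic in $\Omega$. Since $g\Omega=\Omega$, so are $c_\alpha$ and $c_\beta$. $\square$

**Corollary 6.2.** *Suppose that $S$, or equivalently $\overline S$, is simply connected. Then every forward complete action on $M$ integrates to a unique continuous action $M\times\overline S\to M$ in which $\exp(tX)$ acts by the flow of $X_M$, for $X\in\Sigma$ and $t\ge0$. This action is locally the restriction of a smooth map on an open subset of $M\times G$.*

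*Proof.* By Theorem 6.1 the formula $x\cdot[\alpha]=x\alpha$ defines an action of $S$. Varying the times of a regular word shows that it is smooth on $M\times S^\circ$.

By Krener's theorem and the local existence of backward flows, the open sets $M\alpha$ with $\alpha$ regular cover $M$. For $x=x'\alpha$ and $s\in\overline S$ put
$$x\cdot s=x'\cdot([\alpha]s).$$
Since $[\alpha]s\in S^\circ$, the right side extends smoothly to a neighbourhood of $M\alpha\times\overline S$. It agrees with the previous definition when $s\in S$. The density of $S$ in $\overline S$ now gives the compatibility of these formulas, the action law and uniqueness. $\square$

**Remark 6.3.** The topology of $S$ cannot be replaced by that of $G$. Let $G=SL_2(\mathbb C)$, which is simply connected, and let $\Sigma$ be a small ball about $H=\mathrm{diag}(1,-1)$. Then $S$ preserves the cone $|z_2|<|z_1|$ in $\mathbb C^2$, so the upper left matrix entry does not vanish on $S$. For small $\varepsilon>0$ the words $((1\pm i\varepsilon)H,\pi/\varepsilon)$ have the same endpoint. That entry winds once about $0$ along the resulting loop. By Theorem 6.1 the two words act differently in some forward complete action.

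### 6.2 Local Homomorphisms

Let $f:S\cap U\to T$ be a local homomorphism. Assume that $T$ is right cancellative, so that $tu=t'u$ implies $t=t'$. We do not need a topology on $T$.

For a word $\alpha=(X_1,t_1)\cdots(X_m,t_m)$ put
$$f(\alpha)=f(\exp(t_1X_1/n))^n\cdots f(\exp(t_mX_m/n))^n.$$
This does not depend on $n$ when $n$ is large, and it is multiplicative in $\alpha$. If $c_\alpha$ stays in $U$, then $f(\alpha)=f([\alpha])$.

Choose a regular word whose path stays in $U$ and whose endpoint $\sigma$ satisfies $\sigma^2\in U$. Choose a symmetric open neighbourhood $V\subset U$ of $e$ such that $h\sigma$, $h\sigma^2$ and $\sigma^{-1}h\sigma^2$ lie in $S^\circ\cap U$ for all $h\in V$.

**Definition 6.4.** For $t\in T$ and $h\in V$, let $t*h$ be the element $t'$ such that
$$t'f(\sigma)=tf(h\sigma),$$
if there is one. It is unique by right cancellation.

**Lemma 6.5.** *The partial operation $*$ has the following properties.*

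1. *If $s\in S\cap V$, then $t*s=tf(s)$.*
2. *Let $h,k,hk\in V$ and suppose that $t*h$ exists. Then $(t*h)*k$ exists if and only if $t*(hk)$ does, and they are then equal.*
3. *If $t*h=t'*h$, then $t=t'$.*
4. *Let $\alpha$ be a word with endpoint $s$. There is a neighbourhood $V_\alpha$ of $e$ such that $(tf(\alpha))*(s^{-1}hs)$ exists and equals $(t*h)f(\alpha)$ whenever $h\in V_\alpha$ and $t*h$ exists.*

*Proof.* Part 1 holds because $f(s)f(\sigma)=f(s\sigma)$.

For part 2, multiply the equation $(t*h)f(\sigma)=tf(h\sigma)$ on the right by $f(\sigma^{-1}k\sigma^2)$. This gives $(t*h)f(k\sigma^2)=tf(hk\sigma^2)$. Cancelling $f(\sigma)$ leaves
$$(t*h)f(k\sigma)=tf(hk\sigma),$$
which is the claim. Part 3 follows by taking $k=h^{-1}$.

For part 4, first let $s\in S\cap V$ and let $h$ be close to $e$. Parts 1 and 2 give
$$(t*h)f(s)=t*(hs)=(tf(s))*(s^{-1}hs).$$
Now apply this to each of the factors that define $f(\alpha)$. $\square$

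**Theorem 6.6.** *If $S$ is simply connected, then every local homomorphism from $S$ to a right or left cancellative monoid extends uniquely.*

*Proof.* Passing to opposite multiplications exchanges the two cases, so we keep the notation above. Uniqueness holds because every neighbourhood of $e$ in $S$ generates $S$.

*Construction of a manifold.* Let $T^\circ$ be the set of $t\in T$ such that $t*h$ exists for all $h$ near $e$. Put $M=G\times T^\circ$. For $(b,t)\in M$ consider the map
$$h\mapsto(bh,\ t*h)$$
on a small open neighbourhood of $e$. By part 2 of Lemma 6.5 it takes values in $M$. By the same part, near each point of its image it differs only by a translation from the map centred at that point. So these maps are the charts of a smooth structure for which $M\to G$ is a local diffeomorphism.

Part 3 shows that distinct points over the same element of $G$ have disjoint charts. Hence $M$ is Hausdorff. Its components are second countable by the Poincaré–Volterra theorem.

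*Construction of an action.* Pull the left invariant fields back to $M$. Part 4 shows that $T^\circ f(\alpha)\subset T^\circ$ for every word $\alpha$. For $X\in\Sigma$, parts 1 and 2 show that
$$r\mapsto\big(b\exp(rX),\ tf((X,r))\big),\qquad r\ge0,$$
is continuous, where the value at $r=0$ is $(b,t)$. So it is an integral curve of $X$. The action is therefore forward complete, and
$$(b,t)\alpha=(b[\alpha],\ tf(\alpha)).$$

*Construction of the extension.* Let $\alpha$ and $\beta$ be words with the same endpoint $s$. Theorem 6.1 gives $tf(\alpha)=tf(\beta)$ for all $t\in T^\circ$.

Choose $h\in S^\circ\cap V\cap V_\alpha\cap V_\beta$. Since $S^\circ$ is open, parts 1 and 2 show that $1*h=f(h)$ lies in $T^\circ$. By part 4,
$$f(\alpha)*(s^{-1}hs)=f(h)f(\alpha)=f(h)f(\beta)=f(\beta)*(s^{-1}hs).$$
So $f(\alpha)=f(\beta)$ by part 3. Hence $F([\alpha])=f(\alpha)$ defines a homomorphism $F:S\to T$.

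Finally let $s\in S$ be close to $e$. Varying the times of the regular word for $\sigma$ gives a word with endpoint $s\sigma$ whose path stays in $U$. Therefore
$$F(s)f(\sigma)=F(s\sigma)=f(s\sigma)=f(s)f(\sigma),$$
and $F(s)=f(s)$ by right cancellation. $\square$

## References

[1] A. A. Agrachev and Yu. L. Sachkov. *Control theory from the geometric viewpoint*, volume 87 of *Encyclopaedia of Mathematical Sciences*. Springer, Berlin, 2004.

[2] D. R. Brown and R. S. Houston. Cancellative semigroups on manifolds. *Semigroup Forum*, 35:279–302, 1987.

[3] F. Colonius, E. Kizil, and L. A. B. San Martin. Covering space for monotonic homotopy of trajectories of control systems. *J. Differential Equations*, 216:324–353, 2005.

[4] J. Hilgert, K. H. Hofmann, and J. D. Lawson. *Lie groups, convex cones, and semigroups*. Oxford University Press, Oxford, 1989.

[5] J. Hilgert and K.-H. Neeb. *Lie semigroups and their applications*, volume 1552 of *Lecture Notes in Mathematics*. Springer, Berlin, 1993.

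[6] E. Kizil and J. Lawson. Lie semigroups, homotopy, and global extensions of local homomorphisms. *J. Lie Theory*, 25:753–774, 2015.

[7] A. W. Knapp. *Lie groups beyond an introduction*. Birkhäuser, Boston, second edition, 2002.

[8] J. D. Lawson. Free local semigroup constructions. *Monatsh. Math.*, 121:309–333, 1996.

[9] J. D. Lawson. Universal objects in Lie semigroup theory. In *Positivity in Lie theory: open problems*. De Gruyter, Berlin, 1998.

[10] K.-H. Neeb. On the fundamental group of a Lie semigroup. *Glasgow Math. J.*, 34:379–394, 1992.

[11] B. H. Neumann and T. Taylor. Subsemigroups of nilpotent groups. *Proc. Roy. Soc. London Ser. A*, 274:1–4, 1963.

[12] R. S. Palais. A global formulation of the Lie theory of transformation groups. *Mem. Amer. Math. Soc.*, 22, 1957.

[13] L. A. B. San Martin and A. J. Santana. The homotopy type of Lie semigroups in semi-simple Lie groups. *Monatsh. Math.*, 136:151–173, 2002.

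[14] L. A. B. San Martin and P. A. Tonelli. Semigroup actions on homogeneous spaces. *Semigroup Forum*, 50:59–88, 1995.
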